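\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mass of a hole in the $t$-$J$ model]{The effective mass of a hole in the $t$-$J$ model at small exchange coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the effective mass of a single hole in the $t$-$J$ model in $d\geq 2$ dimensions grows faster than $1/J$ as $J/t\to 0$, uniformly in the volume.
\end{abstract}


\maketitle

\section{Introduction and main result}

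The $t$-$J$ model with one hole is the standard description of a charge carrier in a Mott antiferromagnet; see \cite{BR,Da,KLR} for background. A basic question is how heavy the hole is when the exchange coupling $J$ is much smaller than the hopping amplitude $t$. The spin-wave theory of Kane, Lee and Read \cite{KLR} gives a mass of order $1/J$, in line with numerical work at moderate $J/t$ \cite{Da}. For very small $J/t$ the hole is instead expected to sit in a ferromagnetic droplet, the Nagaoka polaron \cite{Na,WA}, which has received renewed attention \cite{Le,XW}. To our knowledge it has not been proved in any dimension $d\geq 2$ that the mass in infinite volume even diverges as $J/t\to0$. We show that it does, and that it grows faster than $1/J$.

Let $\Lambda=(\Z/L\Z)^d$, with $d\geq 2$ and $L$ even. On the space of $|\Lambda|-1$ electrons without doubly occupied sites, the Hamiltonian is
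\begin{equation}\label{tJ}
-t\sum_{\langle xy\rangle}\sum_{\sigma=\uparrow,\downarrow}\left(c^\dagger_{x\sigma}c_{y\sigma}+c^\dagger_{y\sigma}c_{x\sigma}\right)+J\sum_{\langle xy\rangle}\left(\vec S_x\cdot\vec S_y-\tfrac14 N_xN_y\right).
\end{equation}
Here $t,J>0$, the sums run over nearest-neighbor bonds, $\vec S_x$ and $N_x$ are the spin and the electron number at $x$, and hops onto occupied sites are omitted.

Let $E_L(P)$ be the lowest eigenvalue of \eqref{tJ} at total momentum $P\in(2\pi/L)\Z^d$, and let $P_L$ be any minimizer of $E_L$. We define the effective mass $m\in[0,\infty]$ by
\begin{equation}\label{def:m}
\frac1{2m}=\lim_{\kappa\to0}\,\limsup_{L\to\infty}\,\max_{0<|P|\leq\kappa}\frac{E_L(P_L+P)-E_L(P_L)}{|P|^2}\,.
\end{equation}
If the band is anisotropic, this is the mass in the lightest direction. A second notion of mass is due to Kohn \cite{Ko}. Multiply $c^\dagger_{x\sigma}c_{y\sigma}$ by $e^{iA\cdot(x-y)}$, with $A\in\R^d$, and call the resulting ground state energy $\cE_L(A)$. Its curvature at $A=0$ is the Drude weight of the hole. Our result covers both notions.

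\begin{theorem}\label{thm}
Let $d\geq2$ and
\begin{equation}
\gamma=\frac1{d+2}\left(2d+\frac1{100d^2}\right).
\end{equation}
There are constants $C,j_0>0$, depending only on $d$, such that for $0<J\leq j_0t$ and all even $L\geq(t/J)^{1/2}$,
\begin{align}
E_L(P_L+P)-E_L(P_L)&\leq Ct\,(J/t)^\gamma|P|^2 &&\text{for } |P|\leq (J/t)^{1/2},\label{mainP}\\
\cE_L(A)-\cE_L(0)&\leq Ct\,(J/t)^\gamma|A|^2 &&\text{for all } A\in\R^d.\label{mainA}
\end{align}
In particular $m\geq (2Ct)^{-1}(t/J)^\gamma$, and since $\gamma>1$,
\begin{equation}
\lim_{J/t\to0}Jm=\infty\,.
\end{equation}
\end{theorem}

The uniformity in $L$ is the point of the theorem. If $J\to0$ at fixed $L$, the ground states become fully polarized by Nagaoka's theorem \cite{Na,Ta}. The hole is then a free particle, and $\cE_L(A)-\cE_L(0)=t|A|^2+o(|A|^2)$.

The proof adapts the method by which Lieb and Seiringer \cite{LS} showed that the mass of the Fr\"ohlich polaron diverges at strong coupling. That method has two steps. First, the exact ground state is multiplied by an operator that hands the added momentum from the particle to its cloud. The unknown ground state energy then cancels, and only ground state expectations remain. Second, these expectations are estimated through lower bounds on perturbed Hamiltonians. For the polaron, this line of work has led to the sharp asymptotics of the mass \cite{Br}. Those arguments rest on a classical limit for the field, which a spin-$\frac12$ antiferromagnet does not have.

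Our trial state is suggested by the droplet picture. A polarized region of radius $R$ costs an energy of order $tR^{-2}+JR^d$, so $R\sim(t/J)^{1/(d+2)}$. With $\Psi$ a ground state and $\hat x$ the position of the hole, we take
\begin{equation}\label{ansatz}
e^{iP\cdot(\hat x+Y)}\Psi\,,
\end{equation}
where $\hat x+Y$ is the center of the droplet, read off from the spins. Changing one spin moves the center by about $R^{1-d}$. The exchange term makes such changes at the rate $JR^d$. Hopping makes them only if there is a singlet near the hole, which happens with probability at most of order $R^{-2}$. Both mechanisms therefore contribute $tR^{-2d}$ to $1/m$, and for $d=2$ this is exactly $J$. We gain a power of $R$ in each. For the first, we build $Y$ from the total spins of cells, which change only through bonds on the cell boundaries. For the second, we use the perturbation argument of \cite{LS} to show that singlets near the hole are rarer than the kinetic energy alone would imply.

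Several other ingredients are borrowed. Locating a polaron by a function of its field is an idea of \cite{BS}. We use Nagaoka's motion of the hole around a plaquette \cite{Na}, a comparison by paths as in \cite{DS}, Agmon's exponential weights \cite{Ag}, and a division into good and bad blocks familiar from trapping problems \cite{Sz}. No property of the antiferromagnetic ground state is needed beyond its energy per site.

We have not optimized $\gamma$, and we do not determine the true order of $m$. In particular, we prove no upper bound on $m$. The Hubbard model, in which the position of the hole is not a well-defined observable, is not covered.

\section{Proof of Theorem~\ref{thm}}

We set $t=1$ and $R=J^{-1/(d+2)}$. Throughout, $R$ is large, and $L\geq R^2$ by assumption. Positive constants $c,C$ depend only on $d$. Lengths are rounded up to integers where necessary, and $\dist$ is the graph distance on $\Lambda$.

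As in \cite{Na,Ta}, we use the basis $(-1)^{x_1+\dots+x_d}\,c_{x\uparrow}\prod_y c^\dagger_{y\sigma_y}|0\rangle$, where $\sigma_x=\,\uparrow$ and the product is taken in a fixed order. It identifies the Hilbert space with the subspace of $\bigotimes_{y\in\Lambda}(\C^2\oplus\C)$ in which exactly one site is empty. The fermionic signs disappear, and all momenta are shifted by one fixed vector. We write $\phi_x$ for the component of a vector $\Phi$ with the hole at $x$.

For a bond $e=\langle yz\rangle$, let $\pi_e$ exchange the contents of $y$ and $z$, and put $T_e=\pi_e\one(\hat x\in e)$. Let $Q_e$ be the projection onto the singlet on $e$, which is zero if $\hat x\in e$. For $\Gamma\subset\Lambda$, put $Q_\Gamma=\sum_{e\subset\Gamma}Q_e$, and let $q(\Gamma)$ be the largest eigenvalue of $Q_\Gamma$ on $(\C^2)^{\otimes\Gamma}$. Up to an additive constant, \eqref{tJ} becomes
\begin{equation}
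H=K+J\left(q(\Lambda)-Q_\Lambda\right),\qquad K=2d-\sum_eT_e\,,
\end{equation}
and
\begin{equation}
\langle\Phi|K|\Phi\rangle=\sum_ek_e^2\,,\qquad k_{\langle yz\rangle}=\|\phi_y-\pi_{\langle yz\rangle}\phi_z\|\,.
\end{equation}

For disjoint sets, $q(\Gamma\cup\Gamma')-q(\Gamma)-q(\Gamma')$ is non-negative and at most the number of bonds between $\Gamma$ and $\Gamma'$. Hence $q$ is increasing, and $H\geq K$. Tiling large cubes by translates of a box shows that there is a $q_*\geq\frac12$ with
\begin{equation}\label{qbox}
\big|\,q(G)-q_*|G|\,\big|\leq C|G|/s
\end{equation}
for every box $G$ whose sides are at least $s$.

Let $E$ be the lowest eigenvalue of $H$. Consider a state in which the hole has a wave function $v$ supported in $\Omega\subset\Lambda$, all spins in $\Omega$ point up, and the other spins maximize $Q_{\Lambda\setminus\Omega}$. It gives
\begin{equation}\label{upper}
E\leq\frac{\|\nabla v\|^2}{\|v\|^2}+J\big(q(\Lambda)-q(\Lambda\setminus\Omega)\big),
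\end{equation}
with $\nabla$ the lattice gradient. Taking for $\Omega$ a cube of side $R$, we get $E\leq CR^{-2}$.

For a box $G$, let $1-\Pi_G$ be the projection onto the states that are symmetric in the spins in $G$, that is, fully polarized in $G$. If the sides of $G$ are at least $3$ and $x\in G$, then
\begin{equation}\label{sym}
\|\Pi_G\phi_x\|\leq4|G|^2\max_{e\subset G}\|Q_e\phi_x\|\,.
\end{equation}
Indeed, $G\setminus\{x\}$ is connected, so each of its permutations is a product of at most $2|G|^2$ transpositions $\pi_e=1-2Q_e$. Averaging over the permutations gives \eqref{sym}.

Next we introduce commuting observables that locate the droplet. For $3\leq s\leq b\leq L/10$, cut each coordinate axis into intervals with lengths in $[s,2s)$, and merge consecutive ones into intervals with lengths in $[b,4b]$. Products of the former are called \emph{cells}, products of the latter \emph{blocks}, and we speak of an $(s,b)$-grid. The block containing $x$ is $B(x)$. For a cell $D$ containing $N_D$ electrons of total spin $S_D$, and for a block $B$, put
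\begin{equation}
n_D=\tfrac12N_D-S_D\,,\qquad\rho_B=\frac1{|B|}\sum_{D\subset B}n_D\,.
\end{equation}
The operator $n_D$ takes non-negative integer values, and its kernel is that of $\Pi_D$. We have $Q_D\leq2d\,n_D$. By rotation invariance it suffices to check this on highest weight vectors. These have $n_D$ down spins, and $Q_e$ is bounded by the number of down spins on $e$.

If $\Omega$ is a union of cells, at most $C|\Omega|/s$ bonds meet $\Omega$ and join two different cells. Together with \eqref{qbox}, this gives
\begin{gather}
\big|\,q(\Lambda)-q(\Lambda\setminus\Omega)-q_*|\Omega|\,\big|\leq C|\Omega|/s\,,\label{cut1}\\
Q_\Lambda-Q_{\Lambda\setminus\Omega}\leq2d\sum_{D\subset\Omega}n_D+C|\Omega|/s\,.\label{cut2}
\end{gather}

The operators $\hat x$ and $n_D$ all commute. We denote their joint eigenvalues by $\omega=(x,n)$ and the corresponding components of $\Phi$ by $\Phi_\omega$. Functions of $\omega$ are regarded as operators. We call $(\omega,\omega')$ a \emph{hop} on $e$ if $T_e$ has a non-zero matrix element between the two eigenspaces, and an \emph{exchange} on $e$ if $Q_e$ has one. If $e$ lies in a cell, neither changes $n$. If $e$ joins two cells, only their two numbers $n_D$ can change, each by at most $1$, by the rule for adding one spin $\frac12$. Each of $T_e$ and $Q_e$ thus connects a given $\omega$ to at most nine values $\omega'$.

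For a symmetric function $w(\omega,\omega')\geq0$ that vanishes on the diagonal, define
\begin{equation}
\cL_w(\omega)=\sum_e\Big(\max_{\text{hops on }e}w(\omega,\omega')+J\max_{\text{exchanges on }e}w(\omega,\omega')\Big),
\end{equation}
where the maxima are over $\omega'$ and an empty maximum is $0$. The Cauchy--Schwarz inequality, applied to each $T_e$ and $Q_e$ separately, yields
\begin{equation}\label{schur}
\sum_{\omega,\omega'}w(\omega,\omega')\,\big|\langle\Phi_{\omega'}|H|\Phi_\omega\rangle\big|\leq9\,\langle\Phi|\cL_w|\Phi\rangle\,.
\end{equation}
For a finite family $F=(F_i)$ of real functions of $\omega$, we write $\cL[F]$ for $\cL_w$ with $w=|F(\omega)-F(\omega')|^2$. Expanding in the $\Phi_\omega$ and using \eqref{schur}, we obtain the localization estimate
\begin{equation}\label{ims}
\Big|\sum_i\langle F_i\Phi|H|F_i\Phi\rangle-\operatorname{Re}\big\langle|F|^2\Phi\big|H\big|\Phi\big\rangle\Big|\leq5\,\langle\Phi|\cL[F]|\Phi\rangle\,.
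\end{equation}

We can now define the trial state. Fix
\begin{equation}
\beta=\frac1{5d}\,,\qquad\alpha=\frac\beta{10d}\,,\qquad\epsilon=\frac\alpha{8d^2}\,,\qquad\rho_0=\frac{q_*}{24d}\,,
\end{equation}
and the lengths
\begin{equation}
a=R^\alpha,\qquad\ell=R^{1-\epsilon},\qquad\lambda=R^{1+(d+1)\epsilon}.
\end{equation}
Unless stated otherwise we use an $(a,\ell)$-grid. Let $g(\rho)=\min\{1,(\rho/\rho_0)_+\}$, pick a site $z_B$ in each block, and put
\begin{equation}\label{def:Y}
Y(\omega)=\frac{\sum_B(z_B-x)\,p_B}{\max\{1,\sum_Bp_B\}}\,,\qquad p_B=g(4\rho_0-\rho_B)\,\one\big(\dist(x,B)\leq2\lambda\big).
\end{equation}
Here $z_B-x$ is represented by the shortest vector in $\Z^d$, so that $|Y|\leq C\lambda$.

Let $\cG$ be the set of those $\omega$ for which
\begin{itemize}
\item some block with $\dist(x,B)<\lambda$ has $\rho_B<2\rho_0$, and
\item every block with $\lambda\leq\dist(x,B)\leq3\lambda$ has $\rho_B>5\rho_0$.
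\end{itemize}
Finally, let $G(x)=x+[-4a,4a]^d$, and let
\begin{equation}
W=\sum_eQ_e\,\one\big(e\subset G(\hat x)\big)
\end{equation}
count the singlets near the hole. The following lemma contains all we need to know about the ground state.

\begin{lemma}\label{lem1}
Every normalized ground state $\Psi$ of $H$ satisfies
\begin{equation}\label{Wbound}
\langle\Psi|W|\Psi\rangle\leq Ca^{5d}R^{-2-\beta}
\end{equation}
and
\begin{equation}\label{Gbound}
\sum_{\omega\notin\cG}\|\Psi_\omega\|^2\leq Ce^{-R^\epsilon}.
\end{equation}
\end{lemma}

We first deduce the theorem and prove the lemma afterwards. Let $\Psi$ be a normalized ground state with momentum $P_L$. For a hop or an exchange, the displacement of the center is
\begin{equation}
\Delta(\omega,\omega')=(x'-x)+Y(\omega')-Y(\omega)\,.
\end{equation}
Let $H(A)$ be the Hamiltonian with vector potential $A$, in which a hop of the hole from $x$ to $x'$ carries the phase $e^{-iA\cdot(x'-x)}$. Then
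\begin{align}
\sum_\pm\big\langle e^{\pm iA\cdot Y}\Psi\big|H(\pm A)-E\big|e^{\pm iA\cdot Y}\Psi\big\rangle
&=2\sum_{\omega,\omega'}\big(\cos(A\cdot\Delta)-1\big)\langle\Psi_{\omega'}|H|\Psi_\omega\rangle\nonumber\\
&\leq\cD\,|A|^2,\label{trial}
\end{align}
where
\begin{equation}
\cD=\sum_{\omega,\omega'}|\Delta(\omega,\omega')|^2\,\big|\langle\Psi_{\omega'}|H|\Psi_\omega\rangle\big|\,.
\end{equation}
Complex conjugation shows that $\cE_L(A)=\cE_L(-A)$. Hence \eqref{trial} implies $\cE_L(A)-\cE_L(0)\leq\frac12\cD|A|^2$.

For $P\in(2\pi/L)\Z^d$ we have $H(P)=e^{-iP\cdot\hat x}He^{iP\cdot\hat x}$. Both terms on the left of \eqref{trial} are then non-negative, so the state \eqref{ansatz} has energy at most $E+\cD|P|^2$. The unit vector $e^{iP\cdot\hat x}\Psi$ has momentum $P_L+P$. If $|P|\leq J^{1/2}\leq R^{-2}$, then $|P\cdot Y|\leq1$, and the overlap of this vector with \eqref{ansatz} is at least $\frac12$ in modulus. Since $H-E$ is non-negative and conserves momentum, we may discard the other momentum components of \eqref{ansatz}. This gives
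\begin{equation}
E_L(P_L+P)-E_L(P_L)\leq4\cD|P|^2.
\end{equation}
It therefore remains to show that $\cD\leq CJ^\gamma$.

We always have $|\Delta|\leq C\lambda$, and an exchange has $\Delta=0$ unless its bond is within distance $3\lambda$ of the hole. By \eqref{schur} and \eqref{Gbound}, the pairs with both $\omega,\omega'\notin\cG$ contribute at most
\begin{equation}\label{D0}
C\lambda^2(1+J\lambda^d)\,e^{-R^\epsilon}
\end{equation}
to $\cD$.

For the other pairs we may assume by symmetry that $\omega\in\cG$. In passing to $\omega'$, the hole moves by at most one step, and at most two of the $\rho_B$ change, by at most $2\ell^{-d}$. By the definition of $\cG$, in both $\omega$ and $\omega'$ only the blocks with $\dist(x,B)<\lambda$ can have $p_B\neq0$. The indicator in \eqref{def:Y} equals $1$ for all of these, and one of them has $p_B=1$. In local coordinates the center is thus $\sum z_Bp_B/\sum p_B$ in both configurations. This expression depends on $n$ only, and we conclude that
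\begin{equation}\label{Delta}
|\Delta(\omega,\omega')|\leq C\lambda\ell^{-d}\,\one(n\neq n')\,.
\end{equation}
Within distance $3\lambda$ of the hole, at most $C\lambda^d/a$ bonds join two cells. The exchanges therefore contribute at most
\begin{equation}\label{D1}
C\lambda^2\ell^{-2d}J\lambda^d/a\,.
\end{equation}

Now consider hops on a bond $e=\langle yz\rangle$ joining cells $D$ and $D'$. The projection $\Pi=\Pi_{D\cup D'}$ commutes with $T_e$ and with all functions of $\omega$. On the range of $1-\Pi$ we have $n_D=n_{D'}=0$, so $T_e$ does not change $n$ there. For $n\neq n'$ we may thus replace $\Psi$ by $\Pi\Psi$ in $\langle\Psi_{\omega'}|T_e|\Psi_\omega\rangle$. By \eqref{Delta} and the Cauchy--Schwarz inequality, the contribution of $e$ is at most
\begin{equation}
C\lambda^2\ell^{-2d}\left(\|\Pi\psi_y\|^2+\|\Pi\psi_z\|^2\right).
\end{equation}
The box $D\cup D'$ is contained in $G(y)$, so \eqref{sym} gives $\|\Pi\psi_y\|^2\leq Ca^{4d}\langle\psi_y|W|\psi_y\rangle$, and likewise for $z$. Summing over $e$ and using \eqref{Wbound}, we see that the hops contribute at most
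\begin{equation}\label{D2}
C\lambda^2\ell^{-2d}a^{9d}R^{-2-\beta}\leq C\lambda^2\ell^{-2d}R^{-2}/a\,.
\end{equation}

We add \eqref{D0}, \eqref{D1} and \eqref{D2}. Since $d^2+5d+2\leq4d^2$, the result is
\begin{equation}
\cD\leq CR^{-2d-\alpha+(d^2+5d+2)\epsilon}\leq CR^{-2d-\alpha/2}=CJ^\gamma.
\end{equation}
This proves Theorem~\ref{thm}, given Lemma~\ref{lem1}.

\medskip

The proof of Lemma~\ref{lem1} uses three lower bounds on the kinetic energy. They quantify the mechanism behind Nagaoka's theorem.

\begin{lemma}\label{lem2}
Let $\Phi$ be any vector.
\begin{enumerate}
\item[(a)] If $G$ is a box with sides at least $3$, then for every $x\in G$ and every bond $f\subset G$,
\begin{equation}\label{kin1}
\|Q_f\phi_x\|\leq C|G|\max_{e\subset G}k_e\,.
\end{equation}
\item[(b)] For an $(s,b)$-grid with $s^{7d}\leq b^2$,
\begin{equation}\label{kin2}
\sum_x\langle\phi_x|\rho_{B(x)}|\phi_x\rangle\leq Cb^2\langle\Phi|K|\Phi\rangle\,.
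\end{equation}
\item[(c)] Let $u(x)=\|\phi_x\|$ and $\bar u=\prod_{i=1}^d(1+b^2\nabla_i^*\nabla_i)^{-1}u$. Then $\bar u\geq0$ and $\bar u(y)\leq e^{\dist(x,y)/b}\,\bar u(x)$. If $b/a$ exceeds a suitable constant, then
\begin{equation}\label{kin3}
b^{-2}\|u-\bar u\|^2+a^{-4d}\langle\Phi|W|\Phi\rangle\leq C\left(\langle\Phi|K|\Phi\rangle-\|\nabla\bar u\|^2\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $x\notin f$. Choose a plaquette in $G$ containing $f$, and a corner $y\notin f$ of it. Removing the two sites of $f$ leaves $G$ connected, so there is a path from $x$ to $y$ in $G\setminus f$ with at most $|G|$ steps. The $\pi_e$ along it commute with $Q_f$, and hence
\[
\|Q_f\phi_x\|\leq\|Q_f\phi_y\|+|G|\max_{e\subset G}k_e\,.
\]
Moving the hole once around the plaquette performs a cyclic permutation $\tau$ of the three spins on it. Thus $\|(1-\tau)\phi_y\|\leq4\max_{e\subset G}k_e$. On the subspace of total spin $\frac32$ we have $Q_f=0$, and on its complement $\tau$ has the eigenvalues $e^{\pm2\pi i/3}$. It follows that $\|Q_f\phi_y\|\leq\|(1-\tau)\phi_y\|$.

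(b) Let $D^+$ be the cell $D$ enlarged by one layer of sites. For $x,z\in B$, let $\Gamma_{xz}$ be the path from $x$ to $z$ in $B$ that adjusts the coordinates one after another. Suppose $z\in D$, and let $y$ be the first site of this path in $D^+$. The steps up to $y$ do not touch $D$, so they commute with $\Pi_D$. Since $\Pi_D\leq\Pi_{D^+}$, we can apply \eqref{sym} and \eqref{kin1} at $y$. This gives
\[
\|\Pi_D\phi_x\|^2\leq Cb\sum_{e\in\Gamma_{xz}}k_e^2+Cs^{6d}\sum_{e\subset D^+}k_e^2\,.
\]
We sum over $x,z\in B$. Each bond lies on at most $Cb^{d+1}$ of the paths, and $n_D\leq|D|\,\Pi_D$. After division by $|B|$ we get
\[
\sum_{x\in B}\langle\phi_x|\rho_B|\phi_x\rangle\leq Cb^2\sum_{e\subset B}k_e^2+Cs^{7d}\sum_{D\subset B}\sum_{e\subset D^+}k_e^2\,.
\]
Summation over $B$ yields \eqref{kin2}.

(c) The kernel of $(1+b^2\nabla_i^*\nabla_i)^{-1}$ is the periodization of a positive multiple of $e^{-\kappa|x_i|}$, where $2\cosh\kappa-2=b^{-2}$ and hence $\kappa\leq1/b$. This proves the first two claims.

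Let $h$ be the Fourier multiplier of $u\mapsto\bar u$, and $\xi$ that of $\nabla^*\nabla$. Then $0\leq1-h\leq\min\{1,b^2\xi\}$. So both $\xi(1-h)^2$ and $b^{-2}(1-h)^2$ are at most $\xi(1-h^2)$, which means that
\begin{equation}\label{fourier}
\|\nabla(u-\bar u)\|^2+b^{-2}\|u-\bar u\|^2\leq2\left(\|\nabla u\|^2-\|\nabla\bar u\|^2\right).
\end{equation}
Moreover, the numbers $\delta_e=k_e^2-(\nabla_eu)^2$ are non-negative, and their sum is $\langle\Phi|K|\Phi\rangle-\|\nabla u\|^2$.

Fix $x$, and let $M$ be the maximum of $u$ on $G(x)$. We may assume $M>0$. Suppose first that $u\geq M/2$ on $G(x)$. The unit vectors $\hat\phi_y=\phi_y/u(y)$ satisfy
\[
\|\hat\phi_y-\pi_e\hat\phi_z\|^2=\frac{\delta_e}{u(y)u(z)}\qquad\text{for }e=\langle yz\rangle\subset G(x)\,.
\]
Applying (a) to them and summing over $f$, we find
\begin{equation}\label{case1}
\langle\phi_x|W|\phi_x\rangle\leq Ca^{3d}\max_{e\subset G(x)}\delta_e\,.
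\end{equation}
Otherwise $M\leq Ca\max_{e\subset G(x)}|\nabla_eu|$. On $G(x)$ we have
\[
|\nabla_e\bar u|\leq Cb^{-1}\bar u(x)\leq Cb^{-1}\big(M+|u(x)-\bar u(x)|\big).
\]
For large $b/a$ the resulting multiple of $M$ can be absorbed. Since $W\leq Ca^d$, we obtain
\begin{equation}\label{case2}
\langle\phi_x|W|\phi_x\rangle\leq Ca^{d+2}\Big(\max_{e\subset G(x)}|\nabla_e(u-\bar u)|^2+b^{-2}|u(x)-\bar u(x)|^2\Big).
\end{equation}
Each bond lies in at most $Ca^d$ of the cubes $G(x)$. Summing \eqref{case1} and \eqref{case2} over $x$ and using \eqref{fourier} gives \eqref{kin3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem1}]
We begin with \eqref{Wbound}. Put $\mu=a^{-5d}$ and $\eta=R^{-\beta}$. We shall show that the perturbed Hamiltonian satisfies
\begin{equation}\label{pert}
H-\mu W\geq E-C\eta R^{-2}.
\end{equation}
The expectation of \eqref{pert} in $\Psi$ is \eqref{Wbound}. In the proof of \eqref{pert} we work with an $(s,b)$-grid, where $s=\eta^{-1}$ and $b=\eta^2R$. Since $7d\beta=\frac75<2-4\beta$, Lemma~\ref{lem2}(b) applies to it.

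The first step is to localize the hole and to decide which blocks are polarized. Let $\chi$ be a real function on $\Lambda$, supported in a cube of side $R^{3/2}$, with $\|\chi\|=1$ and $\|\nabla\chi\|^2\leq CR^{-3}$. Let $f_1,f_2$ have Lipschitz constants at most $C/\eta$, with $f_1^2+f_2^2=1$, $f_1=0$ on $[2\eta,\infty)$ and $f_2=0$ on $[0,\eta]$. For $z\in\Lambda$, let $\mathcal B_z$ be the set of blocks that meet the support of $\chi(\cdot-z)$. For each union $\Omega$ of blocks from $\mathcal B_z$, put
\begin{equation}
F_{z,\Omega}(\omega)=\chi(x-z)\prod_{B\subset\Omega}f_1(\rho_B)\prod_{B\in\mathcal B_z,\,B\not\subset\Omega}f_2(\rho_B)\,.
\end{equation}
The squares of these functions add up to $1$.

For fixed $z$, the products of the $f_i$ form a unit vector indexed by $\Omega$. A hop or an exchange moves this vector by a squared distance of at most $C(\eta b^d)^{-2}\leq CR^{1-2d}$, and only $CR^{3d/2}$ bonds affect it. The term $\mu W$ adds $\mu$ to the exchange coupling on $Ca^d$ bonds. Hence the error in \eqref{ims}, applied to $H-\mu W$, is at most
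\begin{equation}
CR^{-3}+CR^{1-2d}\left(1+JR^{3d/2}+\mu a^d\right)\leq CR^{-3}.
\end{equation}
It thus suffices to verify \eqref{pert} on a unit vector $\Phi$ in the range of a single $F_{z,\Omega}$. On such a vector, $\rho_B\leq2\eta$ for all $B\subset\Omega$, and $\rho_{B(x)}\geq\eta$ whenever the position $x$ of the hole is outside $\Omega$.

By \eqref{cut1}, \eqref{cut2} and $Q_{\Lambda\setminus\Omega}\leq q(\Lambda\setminus\Omega)$,
\begin{equation}
\langle\Phi|\,q(\Lambda)-Q_\Lambda|\Phi\rangle\geq(q_*-C\eta)|\Omega|\,.
\end{equation}
Define $u$ and $\bar u$ as in Lemma~\ref{lem2}(c). For large $R$, \eqref{kin3} shows that $\mu\langle\Phi|W|\Phi\rangle$ is at most half of $\langle\Phi|K|\Phi\rangle-\|\nabla\bar u\|^2$. Therefore
\begin{equation}\label{lower}
\langle\Phi|H-\mu W|\Phi\rangle\geq\tfrac12\langle\Phi|K|\Phi\rangle+\tfrac12\|\nabla\bar u\|^2+J(q_*-C\eta)|\Omega|\,,
\end{equation}
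and $\langle\Phi|K|\Phi\rangle\geq\|\nabla\bar u\|^2$. There is nothing to prove if the left side of \eqref{lower} exceeds $E$. Since $E\leq CR^{-2}$, we may thus assume
\begin{equation}\label{apriori}
\langle\Phi|K|\Phi\rangle\leq CR^{-2},\qquad|\Omega|\leq CR^d.
\end{equation}
In this case \eqref{lower} gives
\begin{equation}\label{lower2}
\langle\Phi|H-\mu W|\Phi\rangle\geq\|\nabla\bar u\|^2+Jq_*|\Omega|-C\eta R^{-2}.
\end{equation}

We compare the right side with $E$ by building a trial state out of $\bar u$. From \eqref{kin2}, \eqref{kin3} and \eqref{apriori},
\begin{equation}\label{small}
\sum_{x\notin\Omega}u(x)^2\leq C\eta^{-1}b^2R^{-2}\leq C\eta^3,\qquad\|u-\bar u\|^2\leq C\eta^4.
\end{equation}
Let $v=(\bar u-\eta R^{-d/2})_+$. Then $\|\nabla v\|\leq\|\nabla\bar u\|$ and
\begin{equation}
\|v\|\geq\|u\one_\Omega\|-\|u-\bar u\|-\eta R^{-d/2}|\Omega|^{1/2}\geq1-C\eta\,.
\end{equation}
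Let $\Omega'$ be the union of $\Omega$ and all blocks on which $v$ does not vanish identically. By Lemma~\ref{lem2}(c), $\bar u\geq c\eta R^{-d/2}$ everywhere on such a block. Since $\sum_{x\notin\Omega}\bar u(x)^2\leq C\eta^3$ by \eqref{small}, we get $|\Omega'\setminus\Omega|\leq C\eta R^d$. Now \eqref{upper} and \eqref{cut1}, applied to $v$ and $\Omega'$, yield
\begin{align}
E&\leq(1+C\eta)\|\nabla\bar u\|^2+J(q_*+C\eta)|\Omega'|\nonumber\\
&\leq\|\nabla\bar u\|^2+Jq_*|\Omega|+C\eta R^{-2}.
\end{align}
Together with \eqref{lower2}, this proves \eqref{pert}.

For the proof of \eqref{Gbound} we return to the $(a,\ell)$-grid and put $r=\lambda R^{-\epsilon}$. Suppose that $\Theta\geq0$ and $\zeta>0$ are functions of $\omega$ with the following properties:
\begin{enumerate}
\item[(i)] $\Theta$ and $\log\zeta$ change by at most $1$ in a hop or an exchange, and $\cL[\Theta]+\cL[\log\zeta]\leq Cr^{-2}$;
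\item[(ii)] $\langle\Phi|H-E|\Phi\rangle\geq cJ\ell^d\|\Phi\|^2$ for all $\Phi$ supported in $\{\Theta>0\}$.
\end{enumerate}
By (i), the function $F=(e^\Theta-1)\zeta$ satisfies $\cL[F]\leq Cr^{-2}e^{2\Theta}\zeta^2$. From (ii), \eqref{ims} and $H\Psi=E\Psi$ we get
\begin{equation}
cJ\ell^d\|F\Psi\|^2\leq Cr^{-2}\|e^\Theta\zeta\Psi\|^2.
\end{equation}
Since $J\ell^dr^2\geq R^{d\epsilon}$ is large, $\|F\Psi\|\leq\frac12\|e^\Theta\zeta\Psi\|$, and therefore
\begin{equation}\label{agmon}
\|e^\Theta\zeta\Psi\|\leq2\|\zeta\Psi\|\,.
\end{equation}
We apply this once for each of the two conditions that define $\cG$.

For the first condition, take $\zeta=1$ and
\begin{equation}
\Theta=\min\Big\{R^\epsilon,\ \min_B\big[\dist(x,B)/r+R^\epsilon g(\rho_B-\rho_0)\big]\Big\}.
\end{equation}
A step of the hole changes $\Theta$ by at most $1/r$, and a unit change of one $n_D$ changes it by at most $CR^\epsilon\ell^{-d}$. Only blocks within distance $\lambda$ of the hole matter. Hence
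\begin{equation}\label{Ltheta}
\cL[\Theta]\leq Cr^{-2}+CR^{2\epsilon}\ell^{-2d}(1+J\lambda^d)\leq Cr^{-2},
\end{equation}
and (i) holds. If $\Theta>0$, then $\rho_{B(x)}>\rho_0$. On vectors supported in this set, \eqref{kin2} gives $H\geq K\geq c\ell^{-2}$. This implies (ii), because $\ell^{-2}$ is much larger than both $E$ and $J\ell^d$. Wherever the first condition fails, $\Theta=R^\epsilon$. By \eqref{agmon}, this event has probability at most $4e^{-2R^\epsilon}$ in the state $\Psi$.

For the second condition, fix a block $B$ and take
\begin{equation}
\Theta_B=\min\big\{\dist(x,B)/r,\ R^\epsilon g(6\rho_0-\rho_B)\big\},\qquad\zeta_B=\big(1+\dist(x,B)/r\big)^{-d}.
\end{equation}
Property (i) follows as in \eqref{Ltheta}. If $\Theta_B>0$, then $x\notin B$ and $\rho_B<6\rho_0$. The subspace on which $x\notin B$ is the tensor product of $(\C^2)^{\otimes B}$ and the one-hole space of $\Lambda\setminus B$. The compression of $H$ to this subspace has the form
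\[
H'-J\left(Q_\Lambda-Q_{\Lambda\setminus B}\right),
\]
where $H'$ acts on the second factor only. Let $E'$ be the lowest eigenvalue of $H'$. A product trial state shows that $E\leq E'-Jq(B)$. For $\Phi$ supported in $\{\Theta_B>0\}$, we deduce from \eqref{qbox} and \eqref{cut2} that
\begin{equation}
\langle\Phi|H-E|\Phi\rangle\geq J\left(q_*-12d\rho_0-C/a\right)|B|\,\|\Phi\|^2.
\end{equation}
This is (ii), since $12d\rho_0=q_*/2$.

If the block $B$ violates the second condition, then $\Theta_B=R^\epsilon$ and $\zeta_B\geq cR^{-d\epsilon}$. By \eqref{agmon}, the probability that some block violates it is at most
\begin{equation}
CR^{2d\epsilon}e^{-2R^\epsilon}\sum_B\|\zeta_B\Psi\|^2\leq CR^{2d\epsilon}(r/\ell)^d\,e^{-2R^\epsilon}.
\end{equation}
Here we used that $\sum_B\zeta_B^2\leq C(r/\ell)^d$, uniformly in $x$ and $L$. The two probability estimates together give \eqref{Gbound}.
\end{proof}

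\begin{thebibliography}{19}

\bibitem{Ag} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).

\bibitem{BR} W.F. Brinkman, T.M. Rice, {\it Single-particle excitations in magnetic insulators}, Phys. Rev. B {\bf 2}, 1324--1338 (1970).

\bibitem{Br} M. Brooks, {\it Proof of the Landau--Pekar formula for the effective mass of the polaron at strong coupling}, arXiv:2409.08835.

\bibitem{BS} M. Brooks, R. Seiringer, {\it The Fr\"ohlich polaron at strong coupling: Part I. The quantum correction to the classical energy}, Commun. Math. Phys. {\bf 404}, 287--337 (2023).

\bibitem{Da} E. Dagotto, {\it Correlated electrons in high-temperature superconductors}, Rev. Mod. Phys. {\bf 66}, 763--840 (1994).

\bibitem{DS} P. Diaconis, L. Saloff-Coste, {\it Comparison techniques for random walk on finite groups}, Ann. Probab. {\bf 21}, 2131--2156 (1993).

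\bibitem{KLR} C.L. Kane, P.A. Lee, N. Read, {\it Motion of a single hole in a quantum antiferromagnet}, Phys. Rev. B {\bf 39}, 6880--6897 (1989).

\bibitem{Ko} W. Kohn, {\it Theory of the insulating state}, Phys. Rev. {\bf 133}, A171--A181 (1964).

\bibitem{Le} M. Lebrat et al., {\it Observation of Nagaoka polarons in a Fermi--Hubbard quantum simulator}, Nature {\bf 629}, 317 (2024).

\bibitem{LS} E.H. Lieb, R. Seiringer, {\it Divergence of the effective mass of a polaron in the strong coupling limit}, J. Stat. Phys. {\bf 180}, 23--33 (2020).

\bibitem{Na} Y. Nagaoka, {\it Ferromagnetism in a narrow, almost half-filled $s$ band}, Phys. Rev. {\bf 147}, 392--405 (1966).

\bibitem{Sz} A.-S. Sznitman, {\it Brownian Motion, Obstacles and Random Media}, Springer (1998).

\bibitem{Ta} H. Tasaki, {\it Extension of Nagaoka's theorem on the large-$U$ Hubbard model}, Phys. Rev. B {\bf 40}, 9192--9193 (1989).

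\bibitem{WA} S.R. White, I. Affleck, {\it Density matrix renormalization group analysis of the Nagaoka polaron in the two-dimensional $t$-$J$ model}, Phys. Rev. B {\bf 64}, 024411 (2001).

\bibitem{XW} Y. Xiao, Y. Wan, {\it Transport signatures of a kinetically self-trapped Nagaoka polaron}, preprint arXiv:2610.23013.

\end{thebibliography}
\end{document}
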